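\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[unicode]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title{Optimal stability for Makai's inequality}
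\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We strengthen Makai's inequality to
$n!\vol_n(K)\vol_n((K-K)^\circ)\ge n+1+(d-1)/33$,
where $d$ is the Banach--Mazur distance from the convex body $K$ to a simplex. The linear rate and the dependence on the dimension are optimal, and in each dimension the best constant tends to $2$ as $d\to1$. We also determine, up to an absolute factor in the exponent, the least value of this product for every prescribed Minkowski asymmetry. The proofs rest on an extension of the symmetric Mahler inequality in which chords through the origin need not be bisected by it. Consequences for successive minima and non-separable lattice arrangements are included.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge2$. Convex bodies in $\R^n$ are compact and have interior points. We write $\vol_n$ for volume, $h_K$ for the support function, $D(K)=K-K$ for the difference body, and $C^\circ=\{y:h_C(y)\le1\}$ for the polar of $C$. This paper concerns the affine invariant
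$$M(K)=n!\,\vol_n(K)\vol_n(D(K)^\circ).$$
Makai \cite{Makai,MakaiMartini} conjectured that $M(K)\ge n+1$, the value taken at simplices. The planar case is due to Eggleston \cite{Eggleston}. Lian and Xue \cite{LianXue} recently deduced the conjecture in every dimension, with equality only for simplices, from the symmetric Mahler theorem of OpenAI \cite{OpenAISymmetric,OpenAIBalls}.

We bound the excess $M(K)-(n+1)$ from below. Let $d(K)$ be the Banach--Mazur distance from $K$ to a simplex, that is, the least $d\ge1$ such that $S\subset K\subset dS+z$ for some simplex $S$ and some vector $z$.

\begin{theorem}[Stability]\label{thm:stability}
Every convex body $K\subset\R^n$ satisfies
\begin{equation}\label{eq:stability}
 M(K)\ge n+1+\frac{d(K)-1}{33}.
\end{equation}
Moreover, in each fixed dimension $n\ge2$,
\begin{equation}\label{eq:two}
 \liminf_{d(K)\downarrow1}\frac{M(K)-(n+1)}{d(K)-1}=2.
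\end{equation}
\end{theorem}

No closeness to a simplex is assumed in \eqref{eq:stability}. By \eqref{eq:two}, there is no dimension in which $1/33$ can be replaced by a number greater than $2$. Thus \eqref{eq:stability} is optimal up to an absolute constant. The best constant valid for all $n$ and $K$ is not determined here; see Remark~\ref{rem:open}.

The Minkowski asymmetry $s(K)\in[1,n]$ is the least $s>0$ for which $sK$ contains a translate of $-K$. It equals $1$ for centrally symmetric bodies and $n$ for simplices. The next theorem covers the whole range between these two cases.

\begin{theorem}[Prescribed asymmetry]\label{thm:asymmetry}
For every real $s\in[1,n]$,
\begin{equation}\label{eq:range}
 \exp\left(\frac15\cdot\frac{n-s}{s+1}\right)
 \le\inf_{s(K)=s}\frac{M(K)}{n+1}
 \le\exp\left(2\cdot\frac{n-s}{s+1}\right).
\end{equation}
Every convex body $K\subset\R^n$ with $s(K)=s$ also satisfies
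\begin{equation}\label{eq:ends}
 M(K)\ge n+1+\frac{n-s}{e}
 \qquad\text{and}\qquad
 M(K)\ge\left(1+\frac1s\right)^n.
\end{equation}
\end{theorem}

For $s=1$, the last inequality is the symmetric Mahler inequality. The lower bounds \eqref{eq:stability}, \eqref{eq:range} and \eqref{eq:ends} all come from one family of sharp inequalities. We denote by $V(K[n-j],-K[j])$ the mixed volume of $n-j$ copies of $K$ and $j$ copies of $-K$.

\begin{theorem}[Weighted Makai inequality]\label{thm:weighted}
For every convex body $K\subset\R^n$ and every $\alpha\in[0,1]$,
\begin{equation}\label{eq:weighted}
 \vol_n(D(K)^\circ)\sum_{j=0}^n\alpha^j(1-\alpha)^{n-j}V(K[n-j],-K[j])\ge\frac{n+1}{n!}.
\end{equation}
Simplices give equality for every $\alpha$.
\end{theorem}

The case $\alpha=0$ is Makai's inequality, and $\alpha=1/2$ is the reflected mixed-volume inequality of \cite[Section~5]{LianXue}. The sum in \eqref{eq:weighted} is at most $\vol_n(K)$ \cite{ArtsteinPutterman}, so each member of the family implies Makai's inequality.

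In the plane, a stability version of Eggleston's theorem was proved by B\"or\"oczky, Makai, Meyer, and Reisner \cite{BMMR}. We know of no such statement in higher dimensions, although one can be assembled from recent work. Combine the case $\alpha=1/2$ with Godbersen's inequality, proved by Kotrbat\'y and Mouamine \cite{KotrbatyMouamine}, and with the stability of $s(K)$ due to Brandenberg, Gonz\'alez Merino, and Grundbacher \cite{BGG}. For $\eta=M(K)-(n+1)$ this gives $d(K)-1=O(2^n\eta/n)$ when $\eta$ is exponentially small. The exponential factor arises because the term $j=1$, which detects the asymmetry, has weight $2^{-n}$. Taking $\alpha=1/n$ removes this loss.

To reach all values of $\alpha$, we extend the symmetric Mahler inequality itself in Section~2. The argument adapts OpenAI's holomorphic method, and we prove every step of it, so the results of \cite{LianXue,OpenAISymmetric,OpenAIBalls} are not assumed. Section~3 contains the proofs of Theorems~\ref{thm:weighted} and~\ref{thm:asymmetry}, and Section~4 that of Theorem~\ref{thm:stability}. The final section treats lattices.

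\section{From conformal maps to a chord inequality}

\begin{theorem}[Chord inequality]\label{thm:chord}
Let $X$ be a set spanning $\R^N$, and put
$$A=\{x\in\R^N:|\langle b,x\rangle|\le\tfrac12\text{ for all }b\in X\}.$$
Let $B\subset\R^N$ be compact and convex. Suppose that for each $b\in X$ there is $\alpha_b\in[0,1]$ such that $B$ contains the segment $[-\alpha_bb,(1-\alpha_b)b]$. Then
$$\vol_N(A)\vol_N(B)\ge\frac1{N!}.$$
\end{theorem}

When all $\alpha_b$ equal $1/2$, this is the symmetric Mahler inequality. Our proof follows the scheme of \cite{OpenAIBalls}. High powers of a conformal coordinate produce a lower bound for a Monge--Amp\`ere mass, and a monotone map carries this mass into $A\times B$. The coordinate used there is the inverse of Gross's symmetric map \cite{Gross}. The new ingredient is the following unbalanced version, together with a choice of primitives that needs no estimates near the tips of the domain. Let $\D$ be the open unit disc. Integrals over complex domains are taken with respect to Lebesgue measure.

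\begin{lemma}\label{lem:planar}
Let $\alpha,\beta>0$ with $\alpha+\beta=1$. There are a convex domain $L\subset\{w\in\C:|\re w|\le1/2\}$ containing $0$ and a biholomorphic map $g:L\to\D$ with $g(0)=0$ that have the following property. For each integer $k\ge1$, put $\rho_k=|(g^k)'|^2/(\pi k)$, so that $\int_L\rho_k=1$. Then there is a function $J_k(x+\ii y)$ on $L$ whose derivative $\sigma_k=\partial_yJ_k$ is continuous and satisfies
\begin{equation}\label{eq:planar}
 -\alpha|g|^{2k}\le J_k\le\beta|g|^{2k},\qquad
 0\le\sigma_k\le\rho_k,\qquad
 \lim_{k\to\infty}\int_L\sigma_k=1.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be a conformal map of $\D$ onto the strip
$$-\frac1{2\pi\alpha}<\im w<\frac1{2\pi\beta}$$
with $G(0)=0$. Explicitly, with $\omega=e^{\ii\pi\beta}$, we may take
$$G(\zeta)=\frac1{2\pi^2\alpha\beta}\log\frac{1-\bar\omega\zeta}{1-\omega\zeta}.$$
Define $F$ by $F(0)=0$ and $\zeta F'(\zeta)=G(\zeta)$. Since $G$ is starlike,
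$$\re\left(1+\frac{\zeta F''}{F'}\right)=\re\frac{\zeta G'}{G}>0.$$
Hence $F$ is injective and maps each disc centered at $0$ onto a convex set. This is Alexander's theorem; see \cite[Section~2.5]{Duren}. Put $L=F(\D)$ and $g=F^{-1}$.

For $0<r<1$, the function $\xi(\theta)=\re F(re^{\ii\theta})$ has mean zero, and $\xi'=-\im G$ lies between $-1/(2\pi\beta)$ and $1/(2\pi\alpha)$. Thus, for any $\theta$,
\begin{align*}
 \xi(\theta+t)&\ge\xi(\theta)-t/(2\pi\beta)&&(0\le t\le2\pi\beta),\\
 \xi(\theta-t)&\ge\xi(\theta)-t/(2\pi\alpha)&&(0\le t\le2\pi\alpha).
\end{align*}
These two arcs make up the circle, so averaging gives $\xi(\theta)\le1/2$. The corresponding upper bounds, with the arc lengths exchanged, give $\xi(\theta)\ge-1/2$. Therefore $L$ lies in the required strip.

Put $u=|g|^{2k}$. The sets $\{u\le t\}$, $t<1$, are compact and convex. On each vertical section of $L$, the function $u$ therefore attains its minimum $u_0$ at some height $y_0$, is nonincreasing below $y_0$, and is nondecreasing above $y_0$. Define
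$$J_k=\beta(u-u_0)\quad\text{for }y\ge y_0,\qquad
 J_k=-\alpha(u-u_0)\quad\text{for }y\le y_0.$$
The first assertion of \eqref{eq:planar} is immediate. Since $\partial_yu=0$ at $y_0$, the derivative $\sigma_k$ exists and equals the continuous function $\max\{\beta\,\partial_yu,-\alpha\,\partial_yu\}$.

Away from the origin, $g'/g=1/G(g)$. It follows that
$$\rho_k=\frac{ku}{\pi|G(g)|^2},\qquad
 \partial_yu=\frac{2ku\im G(g)}{|G(g)|^2}=2\pi\rho_k\im G(g).$$
Consequently $\sigma_k=\kappa(g)\rho_k$, where $\kappa=2\pi\max\{\beta\im G,-\alpha\im G\}$. The function $\kappa$ takes values in $[0,1]$ and has limit $1$ at every point of the unit circle except $\omega$ and $\bar\omega$. By dominated convergence,
$$\int_L\sigma_k=\frac k\pi\int_\D\kappa(\zeta)|\zeta|^{2k-2}
 =\frac1{2\pi}\int_0^{2\pi}\!\!\int_0^1\kappa(t^{1/(2k)}e^{\ii\theta})\,dt\,d\theta\longrightarrow1.$$
The same substitution with $1$ in place of $\kappa$ gives $\int_L\rho_k=1$.
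\end{proof}

Write $\MA(u)=\det(\partial^2u/\partial z_p\partial\bar z_q)$. The next lemma is a standard estimate of Lelong-number type \cite[Chapter~III]{Demailly}. We include a proof, which uses the gluing argument of \cite[Section~2]{OpenAIBalls}.

\begin{lemma}\label{lem:mass}
Let $\Omega\subset\C^N$ be open, and let $f:\Omega\to\C^m$ be holomorphic with $f^{-1}(0)=\{0\}$ and $|f(z)|=O(|z|^k)$ near $0$. Suppose that $\{|f|\le r\}$ is compact for every $r<1$. Then, with $U=\{|f|<1\}$,
$$\int_U\MA(|f|^2)\ge\frac{(\pi k)^N}{N!}.$$
\end{lemma}

\begin{proof}
Fix $0<c<c'<1$. Choose a smooth, convex, increasing function $\chi$ with $\chi'=c'$ near $-\infty$ and $\chi(t)=e^t$ for $t\ge t_0$, where $t_0<0$. Then $u=\chi(\log|f|^2)$ is smooth and plurisubharmonic on $U\setminus\{0\}$, and $u\le c'k\log|z|^2+O(1)$ near $0$.

Take a ball $\{|z|\le R\}\subset U$. For $0<\delta\le1$, put
$$v_\delta=ck\log(|z|^2+\delta)-C,$$
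where $C$ is chosen so that $v_1<u-2$ on $\{|z|=R\}$. Since $c<c'$, there is $r\in(0,R)$, independent of $\delta$, such that $v_\delta>u+2$ for $0<|z|\le r$.

A regularized maximum is a smooth convex function of two variables, nondecreasing in each, that equals their maximum when they differ by at least $1$. Let $w$ be the regularized maximum of $u$ and $v_\delta$ on $\{|z|<R\}$, and let $w=u$ on the rest of $U$. Then $w$ is smooth and plurisubharmonic on $U$. It equals $v_\delta$ on $\{|z|<r\}$ and $|f|^2$ outside a compact subset of $U$. Hence $(\ii\partial\bar\partial w)^N-(\ii\partial\bar\partial|f|^2)^N$ is the differential of a compactly supported form. By Stokes' theorem,
$$\int_U\MA(|f|^2)=\int_U\MA(w)
 \ge\int_{|z|<r}\frac{(ck)^N\delta}{(|z|^2+\delta)^{N+1}}
 =\frac{(\pi ck)^N}{N!}\left(\frac{r^2}{r^2+\delta}\right)^N.$$
Let $\delta\to0$ and then $c\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chord}]
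Take finite spanning subsets of $X$ that increase to a dense subset. The corresponding sets $A$ are bounded and decrease to the given one. We may therefore assume that $X=\{b_1,\ldots,b_m\}$. We may also take $B$ to be the convex hull of the segments $[-\alpha_jb_j,\beta_jb_j]$, where $\beta_j=1-\alpha_j$. Its volume is continuous in the $\alpha_j$, so we may assume that $0<\alpha_j<1$.

Let $L_j,g_j,\rho_j,J_j,\sigma_j$ be given by Lemma~\ref{lem:planar} for $(\alpha_j,\beta_j)$; the index $k$ is suppressed. Extend $\langle b_j,\cdot\rangle$ to a complex linear form $\ell_j$ on $\C^N$, and put
$$\Omega=\{z\in\C^N:\ell_j(z)\in L_j\text{ for all }j\},\qquad
 f(z)=\bigl(g_j(\ell_j(z))^k\bigr)_{j=1}^m.$$
The set $\Omega$ is open and convex. Since the $b_j$ span $\R^N$, the hypotheses of Lemma~\ref{lem:mass} hold. The complex Hessian of $|f|^2$ is $\pi k\sum_j\rho_j(\ell_j(z))b_jb_j^T$, so
\begin{equation}\label{eq:mass}
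 \int_U\det\sum_j\rho_j(\ell_j(z))b_jb_j^T\ge\frac1{N!}.
\end{equation}

We next replace $\rho_j$ by $\sigma_j$. The Cauchy--Binet formula reads
$$\det\sum_jt_jb_jb_j^T=\sum_{|I|=N}(\det b_I)^2\prod_{j\in I}t_j,$$
where $b_I$ is the matrix with columns $b_j$, $j\in I$. If $\det b_I\ne0$, the linear map $z\mapsto(\ell_j(z))_{j\in I}$ has real Jacobian $(\det b_I)^2$ and sends $U$ into $\prod_{j\in I}L_j$. The replacement therefore lowers the integral of the term indexed by $I$ by at most $1-\prod_{j\in I}\int_{L_j}\sigma_j$, which tends to zero. With $H(z)=\sum_j\sigma_j(\ell_j(z))b_jb_j^T$, we obtain from \eqref{eq:mass} that
\begin{equation}\label{eq:mass2}
 \int_U\det H\ge\frac1{N!}-o(1)\qquad(k\to\infty).
\end{equation}

Fix $x\in\R^N$. The convex set $\Omega_x=\{y\in\R^N:x+\ii y\in\Omega\}$ is empty unless $x\in A$. On $\Omega_x$ define
$$P(y)=\sum_jJ_j(\ell_j(x+\ii y))\,b_j.$$
This is a $C^1$ map with positive semidefinite derivative $H(x+\ii y)$. If $\det H(x+\ii y)>0$ and $y'\ne y$, integration along $[y,y']$ gives $\langle P(y')-P(y),y'-y\rangle>0$. Thus $P$ is injective on the open set where its Jacobian is positive.

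If $x+\ii y\in U$, the numbers $t_j=|g_j(\ell_j(x+\ii y))|^{2k}$ have sum less than $1$. By \eqref{eq:planar} and $0\in B$,
$$P(y)\in\sum_jt_j[-\alpha_jb_j,\beta_jb_j]\subset B.$$
The change of variables formula now gives
$$\int_{\{y:x+\ii y\in U\}}\det H(x+\ii y)\,dy\le\vol_N(B).$$
Integrate over $x\in A$, compare with \eqref{eq:mass2}, and let $k\to\infty$.
\end{proof}

\section{Reflected mixed volumes and asymmetry}

From now on, $N=n+1$. We apply the chord inequality to a two-layer body of Rogers and Shephard \cite{RogersShephard}. The computation of $\vol_N(A)$ below is taken from \cite[Lemma~2.1]{LianXue}.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
In Theorem~\ref{thm:chord}, take
$$X=K\times\{1\}\subset\R^N,\qquad B=\conv\bigl((1-\alpha)X\cup(-\alpha X)\bigr).$$
A point $(y,t)$ lies in $A$ exactly when $h_K(-y)-1/2\le t\le1/2-h_K(y)$. Hence
$$\vol_N(A)=\int_{D(K)^\circ}(1-h_{D(K)}(y))\,dy=\frac{\vol_n(D(K)^\circ)}{n+1}.$$
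For $0\le t\le1$, the section of $B$ at height $1-\alpha-t$ is $(1-t)(1-\alpha)K-t\alpha K$. Expanding its volume and using $\binom nj\int_0^1t^j(1-t)^{n-j}\,dt=1/(n+1)$, we find
$$\vol_N(B)=\frac1{n+1}\sum_{j=0}^n\alpha^j(1-\alpha)^{n-j}V(K[n-j],-K[j]).$$
Thus $\vol_N(A)\vol_N(B)\ge1/N!$ is \eqref{eq:weighted}.

If $K$ is a simplex, a linear map sends the vertices of $X$ to the standard basis. It turns $B$ into a cross-polytope of volume $1/N!$, and its inverse transpose turns $A$ into a unit cube. So equality holds.
\end{proof}

Put
$$v_j=\frac{V(K[n-j],-K[j])}{\vol_n(K)},\qquad
 \Psi(\alpha)=\sum_{j=0}^n\alpha^j(1-\alpha)^{n-j}v_j.$$
Then \eqref{eq:weighted} says that $M(K)\ge N/\Psi(\alpha)$. We use two bounds,
\begin{equation}\label{eq:vj}
 v_j\le s(K)^j,\qquad v_j\le\binom nj.
\end{equation}
The first follows from monotonicity and translation invariance of mixed volumes. The second is Godbersen's inequality \cite[Theorem~1.1]{KotrbatyMouamine}, whose short proof we recall from that paper. In $\R^{2n}$ let $K_1=K\times\{0\}$, $K_2=\{0\}\times K$, and $K_0=\{(x,x):x\in K\}$. By \cite[Theorem~5.3.1]{Schneider},
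\begin{align*}
 \tbinom{2n}nV(K_0[n],K_1[n-j],K_2[j])&=v_j\vol_n(K)^2,\\
 \tbinom{2n}nV((K_1+K_2)[n],K_1[n-j],K_2[j])&=\tbinom nj\vol_n(K)^2,
\end{align*}
and $K_0\subset K_1+K_2$.

For the examples we use the simplex
$$T=\conv\{e_0,\ldots,e_n\}=\Bigl\{x\in\R^N:x_i\ge0,\ \sum_ix_i=1\Bigr\}.$$
Linear functionals on its direction space are vectors $y\in\R^N$ modulo constant vectors. Arrange the coordinates of $y$ in decreasing order, and let $g_1,\ldots,g_n\ge0$ be the consecutive gaps. Then $h_{D(T)}(y)=\sum_jg_j$. Under the probability density proportional to $e^{-h_{D(T)}}$, the order of the coordinates is uniformly distributed, and the gaps are independent of it and of each other, each exponential with mean $1$. Let $\E$ denote the corresponding expectation. Since $n!\vol_n(C^\circ)=\int e^{-h_C}$ and $M(T)=N$, every $n$-dimensional convex body $K$ in a hyperplane parallel to $T$ satisfies
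\begin{equation}\label{eq:gaps}
 \frac{M(K)}N=\frac{\vol_n(K)}{\vol_n(T)}\,\E\exp\bigl(h_{D(T)}-h_{D(K)}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:asymmetry}]
Let $s(K)=s$, and put $k=N/(s+1)$, so that $1\le k\le N/2$ and $k-1=(n-s)/(s+1)$. We make three choices of $\alpha$.

First let $\alpha=1/n$. Using $v_1\le s$ and $v_j\le\binom nj$ for $j\ne1$, we get
\begin{equation}\label{eq:small}
 \Psi(1/n)\le1-\frac1n\left(1-\frac1n\right)^{n-1}(n-s)\le1-\frac{n-s}{en}.
\end{equation}
This gives the first inequality in \eqref{eq:ends}. Next let $\alpha=1/(s+1)$. By $v_j\le s^j$, each of the $N$ terms of $\Psi(\alpha)$ is at most $(s/(s+1))^n$, which gives the second. Finally let $\alpha=(k-1)/N$. Then $1-\alpha(s+1)=1/k>0$, and summing a geometric series yields
\begin{equation}\label{eq:large}
 \Psi(\alpha)\le(1-\alpha)^n\sum_{j\ge0}\left(\frac{\alpha s}{1-\alpha}\right)^j
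 =k(1-\alpha)^N\le ke^{1-k}.
\end{equation}
Since $(n-s)/n\ge(k-1)/k$, the estimates \eqref{eq:small} and \eqref{eq:large} show that
$$\log\frac{M(K)}N\ge\max\left\{\frac{k-1}{ek},\ k-1-\log k\right\}.$$
For $k\le1.8$, the first entry is at least $(k-1)/5$. For $k\ge1.8$, so is the second, because $(\log k)/(k-1)$ is decreasing and is less than $4/5$ at $1.8$. This proves the lower bound in \eqref{eq:range}.

For the upper bound, consider
$$K=\Bigl\{x\in[0,1]^N:\sum_ix_i=k\Bigr\}.$$
Averaging over coordinate permutations shows that $s(K)$ is the least $t$ with $c-K\subset t(K-c)$, where $c=(k/N,\ldots,k/N)$. Each coordinate ranges over $[0,1]$ on $K$, and $k\le N/2$. Hence $s(K)=(1-k/N)/(k/N)=s$.

A linear functional $y$ is maximized on $K$ by filling the coordinates $x_i$ in decreasing order of $y_i$, and minimized by filling them in the opposite order. Therefore
$$h_{D(K)}(y)=\sum_{j=1}^n\bigl(\min\{j,k\}+\min\{N-j,k\}-k\bigr)g_j
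 =\sum_{j=1}^n\min\{j,k,N-j\}\,g_j.$$
As $K\subset kT$, formula \eqref{eq:gaps} gives
$$\frac{M(K)}N\le\prod_{j=1}^n\frac{k}{\min\{j,k,N-j\}}
 =\Bigl(\prod_{1\le j<k}\frac kj\Bigr)^2\le e^{2(k-1)}.$$
For the last step, note that $\sum_{1\le j<k}\log(k/j)$ is continuous in $k$, vanishes at $k=1$, and has derivative $\lfloor k\rfloor/k\le1$ between integers.
\end{proof}

\section{Distance to the simplex}

We shall use the following observation twice. If a simplex $S\subset K$ has barycentric coordinates $\mu_0,\ldots,\mu_n$, and $\mu_j\ge-c_j$ on $K$, then
\begin{equation}\label{eq:bary}
 d(K)\le1+\sum_jc_j.
\end{equation}
Indeed, these inequalities define a homothet of $S$ with that ratio.

Brandenberg, Gonz\'alez Merino, and Grundbacher \cite[Theorem~1.1]{BGG} proved that $d(K)\le1+\delta+\delta^2/(2(1-\delta))$ if $\delta=n-s(K)<1$. They also describe a slightly weaker bound of Bakaev and Yehudayoff, obtained from supporting hyperplanes. We need an estimate with no restriction on $\delta$.

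\begin{lemma}\label{lem:distance}
Every convex body $K\subset\R^n$ satisfies $d(K)\le1+12(n-s(K))$.
\end{lemma}

\begin{proof}
Let $s=s(K)$ and $-K\subset sK+z$. The origin lies in the convex hull of the unit vectors $u$ with $h_K(-u)=sh_K(u)+\langle z,u\rangle$. Otherwise a small change of $z$ would put $-K$ in the interior of $sK+z$, contradicting the minimality of $s$. By Carath\'eodory's theorem, there are $u_0,\ldots,u_n$, not all zero, such that
$$\sum_iu_i=0,\qquad\sum_ih_K(-u_i)=s\sum_ih_K(u_i).$$
Since $K$ has interior points, we can scale them so that $\sum_ih_K(u_i)=1$. The affine functions $\varphi_i(x)=h_K(u_i)-\langle x,u_i\rangle$ are nonnegative on $K$ and have sum $1$. Their maxima on $K$ have sum $s+1$. Choose maximizers $p_i\in K$ and write $\varphi_i(p_i)=1-\eps_i$. Then $\eps_i\ge0$ and $\sum_i\eps_i=n-s$.

Let $I=\{i:\eps_i\le1/4\}$ and $r=N-|I|$, so that $r\le4\sum_{i\notin I}\eps_i$. Write
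$$Z=(\varphi_i(p_j))_{i,j\in I}=\Id-E.$$
Column $j$ of $E$ has $\ell_1$-norm at most $2\eps_j\le1/2$. Hence $Z$ is invertible, and $Z^{-1}$ has norm at most $2$ as an operator on $\ell_1$. The absolute values of the entries of $Z^{-1}-\Id=Z^{-1}E$ thus have sum at most $4\sum_{j\in I}\eps_j$. (These statements are vacuous if $I$ is empty.)

Since $Z$ is invertible, the points $p_j$, $j\in I$, are affinely independent. Complete them by $q_1,\ldots,q_r\in K$ to a simplex $S$ of the largest possible volume. Denote its barycentric coordinates by $\mu_j$ for the vertices $p_j$ and by $\nu_l$ for the vertices $q_l$. Maximality gives $|\nu_l|\le1$ on $K$. With $\varphi=(\varphi_i)_{i\in I}$ and $\mu=(\mu_j)_{j\in I}$, we have $\varphi(x)=Z\mu(x)+\sum_l\nu_l(x)\varphi(q_l)$, that is,
$$\mu(x)=\varphi(x)+(Z^{-1}-\Id)\varphi(x)-\sum_l\nu_l(x)Z^{-1}\varphi(q_l).$$
On $K$ we have $0\le\varphi_i\le1$. Hence $\mu_j\ge-c_j$ on $K$, where
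$$c_j=\sum_{i\in I}|(Z^{-1}-\Id)_{ji}|+\sum_l|(Z^{-1}\varphi(q_l))_j|.$$
Each $\varphi(q_l)$ has $\ell_1$-norm at most $1$, so $\sum_jc_j\le4\sum_{j\in I}\eps_j+2r$. Together with $\nu_l\ge-1$ and \eqref{eq:bary}, this gives
$$d(K)-1\le4\sum_{j\in I}\eps_j+3r\le12(n-s).\qedhere$$
\end{proof}

The limit in \eqref{eq:two} is attained by truncating one vertex of a simplex.

\begin{lemma}\label{lem:frustum}
For $0<\eps<1$, the body $T_\eps=\{x\in T:x_0\le1-\eps\}$ satisfies
$$M(T_\eps)=(1-\eps^n)\left(n+1+\frac{2\eps}{1-\eps}\right),\qquad
 1+\eps\le d(T_\eps)\le\frac1{1-\eps}.$$
\end{lemma}

\begin{proof}
The vertices of $T_\eps$ are $e_j$ and $b_j=(1-\eps)e_0+\eps e_j$ for $1\le j\le n$. Its volume is $(1-\eps^n)\vol_n(T)$. The difference $h_{D(T)}(y)-h_{D(T_\eps)}(y)$ equals $\eps g_1$ if $y_0$ is the largest coordinate, $\eps g_n$ if it is the smallest, and zero otherwise. The formula for $M$ follows from \eqref{eq:gaps}. The upper bound for $d$ follows from $(1-\eps)T+\eps e_1\subset T_\eps\subset T$.

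For the lower bound, let $d=d(T_\eps)$. Choose simplices $S\subset T_\eps\subset S'$ and a homothety $\Phi$ of ratio $1/d$ with $\Phi(S')=S$. It maps $T_\eps$ into itself, so it has a fixed point $p\in T_\eps$. Its linear extension to $\R^N$ can be written in two ways:
$$\Phi x=\frac xd+\left(1-\frac1d\right)\Bigl(\sum_ix_i\Bigr)p=\sum_i\mu_i(x)w_i.$$
Here $w_i\in T_\eps$ are the vertices of $S$, and the linear forms $\mu_i$ are the barycentric coordinates of $S'$, which are nonnegative on $T_\eps$.

Define a linear map $W$ by $We_0=-e_0$, $We_1=b_2/\eps$, and $We_j=b_1/\eps$ for $j\ge2$. Then $\tr W=-1$, $Wb_1=\eps e_2$, and $Wb_j=\eps e_1$ for $j\ge2$. Thus $W$ maps $T_\eps$ into $\conv(\{0\}\cup\eps^{-1}T_\eps)$. Computing the trace from both expressions for $\Phi$, we obtain
$$0\le\sum_i\mu_i(Ww_i)=\tr(W\Phi)\le-\frac1d+\left(1-\frac1d\right)\frac1\eps.$$
Hence $d\ge1+\eps$.
\end{proof}

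\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Inequality \eqref{eq:stability} follows from \eqref{eq:ends}, Lemma~\ref{lem:distance}, and $12e<33$. By Lemma~\ref{lem:frustum}, the lower limit in \eqref{eq:two} is at most $2$.

For the reverse inequality, fix $n$ and take a sequence of bodies $K$ realizing the lower limit, with $d(K)=1+\eps$ and $\eps\downarrow0$. We omit the index of the sequence and pass to subsequences freely. After affine transformations, $T\subset K\subset(1+\eps)T+z$. In particular $x_j\ge-\eps$ on $K$ for every $j$.

We may assume that, for each $i$, the sets $\eps^{-1}(K-e_i)$ converge to a closed convex set $Q_i\subset\{q:\sum_jq_j=0\}$. This means that every point of $Q_i$ is a limit of points of these sets, and that all cluster points of such sequences lie in $Q_i$. For $j\ne i$, put $m_{ij}=\inf_{Q_i}q_j\in[-1,0]$. Complete these numbers to a vector $m_i$ with coordinate sum zero. The linear map sending each $e_i+\eps m_i$ to $e_i$ is $\Id+O(\eps)$ and preserves the hyperplane of $T$. Applying it to $K$ replaces $Q_i$ by $Q_i-m_i$. We may therefore assume that $K$ has Hausdorff distance $O(\eps)$ from $T$ and that
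\begin{equation}\label{eq:normal}
 \inf_{q\in Q_i}q_j=0\qquad(j\ne i).
\end{equation}
Along a further subsequence, define
$$a_i=\min_{q\in Q_i}\sum_{j\ne i}q_j,\qquad
 c_j=\lim\eps^{-1}\max_{x\in K}(-x_j).$$
These numbers are nonnegative by \eqref{eq:normal}. We estimate $d(K)$ and the two factors in \eqref{eq:gaps} in terms of them.

\emph{The distance.} Let $q^i\in Q_i$ attain $a_i$, and choose points $e_i+\eps q^i+o(\eps)$ of $K$. The barycentric coordinates of their convex hull satisfy, uniformly on $K$,
$$\mu_j(x)=x_j-\eps\sum_ix_iq^i_j+o(\eps)
 \ge-\eps\Bigl(c_j+\sum_{i\ne j}q^i_j\Bigr)-o(\eps).$$
Here we used $-O(\eps)\le x_i\le1+O(\eps)$, $q^j_j\le0$, and $q^i_j\ge0$ for $i\ne j$. Since $d(K)=1+\eps$, inequality \eqref{eq:bary} gives
\begin{equation}\label{eq:ac}
 \sum_ia_i+\sum_jc_j\ge1.
\end{equation}

\emph{The polar volume.} Fix $y$ with distinct coordinates, the largest being $y_i$ and the smallest $y_{i'}$. On $K$ we have
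$$\langle x,y\rangle=y_i-\sum_{j\ne i}(y_i-y_j)x_j.$$
Its maximum is at least $y_i-O(\eps)$, and $x_j\ge-O(\eps)$, so a maximizer lies within $O(\eps)$ of $e_i$. As $y_i-y_j\ge g_1$, it follows that $h_K(y)\le y_i-\eps a_ig_1+o(\eps)$. Applying this also to $-y$, we get
$$h_{D(T)}(y)-h_{D(K)}(y)\ge\eps(a_ig_1+a_{i'}g_n)-o(\eps).$$
Moreover $|h_{D(T)}-h_{D(K)}|\le C\eps h_{D(T)}$ with a constant $C$. The inequality $e^t\ge1+t$ and Fatou's lemma now give
\begin{equation}\label{eq:polar}
 \E\exp\bigl(h_{D(T)}-h_{D(K)}\bigr)\ge1+\frac{2\eps}N\sum_ia_i-o(\eps).
\end{equation}

\emph{The volume.} Let $o$ be the centroid of $T$, and let $F_j$ be the facet $\{x_j=0\}$. For $x\in F_j$, let $r(x)$ be the largest number with $o+r(x)(x-o)\in K$. Then $r=1+O(\eps)$ uniformly. Choose $p'\in K$ minimizing the $j$th coordinate; we may assume that $p'\to p\in F_j$. Put
$$\tau(x)=\max\{t\in[0,1]:x\in tp+(1-t)F_j\}.$$
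The set $\{\tau\ge t\}$ has relative volume $(1-t)^{n-1}$ in $F_j$, so $\tau$ has average $1/n$.

Fix $x$ in the relative interior of $F_j$, a number $t\in[0,\tau(x))$, and $\gamma>0$. Then $x$ lies in the relative interior of $tp+(1-t)F_j$. By \eqref{eq:normal}, for $i\ne j$ there are points $e_i'\in K$ tending to $e_i$ whose $j$th coordinates are at most $\gamma\eps$. For small $\eps$, the ray from $o$ through $x$ therefore meets the simplex
$$tp'+(1-t)\conv\{e_i':i\ne j\}\subset K.$$
The $j$th coordinate of the intersection point is at most $-\eps(tc_j-\gamma)+o(\eps)$, while that of $o+r(x-o)$ is $(1-r)/N$. Letting $t\uparrow\tau(x)$ and $\gamma\downarrow0$, we conclude that
$$\liminf\frac{r(x)-1}\eps\ge Nc_j\tau(x).$$
The ratio $\vol_n(K)/\vol_n(T)$ is the mean over $j$ of the averages of $r^n$ on $F_j$. Since $r^n\ge1+n(r-1)$, Fatou's lemma gives
\begin{equation}\label{eq:volume}
 \frac{\vol_n(K)}{\vol_n(T)}\ge1+\eps\sum_jc_j-o(\eps).
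\end{equation}

Inserting \eqref{eq:polar} and \eqref{eq:volume} into \eqref{eq:gaps} and using \eqref{eq:ac}, we obtain
$$M(K)-N\ge\eps\Bigl(2\sum_ia_i+N\sum_jc_j\Bigr)-o(\eps)\ge2\eps-o(\eps).$$
This proves \eqref{eq:two}.
\end{proof}

\begin{remark}\label{rem:open}
A parallelogram has $M=4$ and $d=2$. The largest constant that can replace $1/33$ in \eqref{eq:stability} for all $n$ and $K$ therefore lies between $1/33$ and $1$. We have not been able to decide whether it equals $1$, that is, whether $M(K)\ge n+d(K)$ always holds. The error terms in the proof of \eqref{eq:two} depend on $n$.
\end{remark}

\section{Successive minima and non-separability}

Let $\Lambda\subset\R^n$ be a full-rank lattice with dual $\Lambda^*$, and put $\cs(K)=D(K)/2$. For a convex body $C=-C$, let $\lambda_i(C,\Lambda)$ be the least $t>0$ such that $tC$ contains $i$ linearly independent points of $\Lambda$. The family $\{K+v:v\in\Lambda\}$ is non-separable if its union meets every affine hyperplane, and its density is $\vol_n(K)/\det(\Lambda)$.

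Lian and Xue \cite[Sections~3--4]{LianXue} obtained the two bounds below with $n+1$ in place of $m(K)$. Their argument carries over to the larger quantity
$$m(K)=\max\left\{n+1+\frac{d(K)-1}{33},\ (n+1)\exp\frac{n-s(K)}{5(s(K)+1)},\ \left(1+\frac1{s(K)}\right)^n\right\}.$$

\begin{corollary}\label{cor:lattice}
For every convex body $K\subset\R^n$ and every full-rank lattice $\Lambda$,
$$\frac{\vol_n(K)}{\det(\Lambda)}\ge\frac{m(K)}{n!}\prod_{i=1}^n\lambda_i(\cs(K)^\circ,\Lambda^*).$$
If $\{K+v:v\in\Lambda\}$ is non-separable, its density is at least $m(K)/(2^nn!)$. In particular, if this density is at most $(n+1+\eta)/(2^nn!)$, then $d(K)\le1+33\eta$.
\end{corollary}

\begin{proof}
Minkowski's second theorem, applied to $\cs(K)^\circ=2D(K)^\circ$ and $\Lambda^*$, states that
$$\vol_n(D(K)^\circ)\prod_{i=1}^n\lambda_i(\cs(K)^\circ,\Lambda^*)\le\frac1{\det(\Lambda)}.$$
Multiply by $\vol_n(K)$ and use $M(K)\ge m(K)$, which follows from Theorems~\ref{thm:stability} and~\ref{thm:asymmetry}.

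If the family is non-separable and $u\in\Lambda^*\setminus\{0\}$, the integer translates of the interval $\{\langle x,u\rangle:x\in K\}$ cover $\R$. Hence $h_{D(K)}(u)\ge1$. All the successive minima above are then at least $1/2$, and the density bound follows.
\end{proof}

\end{document}
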